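\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill $\square$ \bigskip}
\newcommand{\smallqed}{{\tiny ($\Box$)}}
\newcommand{\sa}{{\rm s}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\df}{{\rm def}}

\begin{document}

\title{A proof of the $1/2$-conjectures on the enclaveless game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Psi_g^+(G)$ and $\Psi_g^-(G)$ be the lengths of the enclaveless game on a graph $G$ when Maximizer, respectively Minimizer, starts. A conjecture going back to Slater asserts that $\Psi_g^+(G)\ge \frac12 n(G)$ if $G$ is isolate-free. Henning and Rall conjectured that $\Psi_g^-(G)\ge \frac12 n(G)$ if $\delta(G)\ge 2$. We prove both conjectures, the second one for all isolate-free graphs in which no two leaves have a common neighbor. The proof uses a greedy strategy and a potential function that involves the deficiency of a bipartite graph. We also show that no constant lower bound on the minimum degree allows the factor $\frac12$ to be increased. Finally, with another potential function we disprove the $3/4$-conjecture for the competition-independence game on trees.
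\end{abstract}

\noindent
{\bf AMS Subj.\ Class.\ (2020)}: 05C57, 05C69

\section{Introduction}
\label{sec:intro}

Games in which two opponents build one set of vertices and compete over its size form a large part of present-day domination theory, see the book~\cite{book}. Two early examples, the enclaveless game and the competition-independence game, are due to Phillips and Slater~\cite{PS1,PS2}. The best known example is the domination game of Bre\v{s}ar, Klav\v{z}ar, and Rall~\cite{BKR}. For each of these games the basic extremal question is how the length of the game compares with the order $n(G)$ of the graph, and the conjectured answers were collected by Henning in~\cite{He}. The $3/5$-conjecture for the domination game and the $3/4$-conjecture for the total domination game have since been proved in~\cite{Ve} and~\cite{PV}, respectively. The question for the enclaveless game has remained open.

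A set of vertices is enclaveless~\cite{Sl} if its complement is a dominating set. In the enclaveless game, Maximizer and Minimizer alternately add vertices to an enclaveless set until it is maximal. In other words, they remove vertices from $V(G)$ until a minimal dominating set is left. The number of moves under optimal play is $\Psi_g^+(G)$ if Maximizer starts, and $\Psi_g^-(G)$ if Minimizer starts. Every isolate-free graph has a dominating set containing at most half of its vertices. As reported in~\cite{HR}, Slater asked in 2015 whether such a set can be reached against an opponent. The question was stated as a conjecture in~\cite{He} and is known as the $\frac12$-Enclaveless Game Conjecture.

\begin{conjecture}
\label{conj:max}
If $G$ is an isolate-free graph, then $\Psi_g^+(G)\ge \frac12 n(G)$.
\end{conjecture}

On a star, Minimizer ends the game at once by playing the center. For the game started by Minimizer, Henning and Rall~\cite{HR} proposed the following.

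\begin{conjecture}
\label{conj:min}
If $\delta(G)\ge 2$, then $\Psi_g^-(G)\ge \frac12 n(G)$.
\end{conjecture}

The work closest to ours is~\cite{HR}, where both conjectures were verified for regular graphs, for connected claw-free graphs, and for graphs of minimum degree at least $k$ with no induced $K_{1,k+1}$. For an arbitrary isolate-free graph the lower bound given there is $n(G)/(\Delta(G)+1)$. We know of no earlier bound $\Psi_g^+(G)\ge c\cdot n(G)$ with an absolute constant $c>0$.

In this paper we prove both conjectures. We follow the potential function method in the form in which Bujt\'as, Ir\v{s}i\v{c}, and Klav\v{z}ar~\cite{BIK} applied it to the domination game on claw-free graphs. The method originates in the work of Bujt\'as~\cite{Bu}.

The same method decides a conjecture on the second game of Phillips and Slater. Here Diminisher and Sweller build a maximal independent set, and $I_d(G)$ is its size under optimal play when Diminisher starts. The game was studied on trees by Goddard and Henning~\cite{GH}, and the following conjecture is recorded in~\cite{He}.

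\begin{conjecture}
\label{conj:ind}
If $T$ is a tree with $n(T)\ge 2$, then $I_d(T)\le \frac34 n(T)$.
\end{conjecture}

A companion conjecture, a lower bound for the game started by Sweller, was disproved by Petr and Portier~\cite{PP}. We show that Conjecture~\ref{conj:ind} is false as well.

The next section contains the definitions, the potential function, and an informal explanation of its terms. In Section~\ref{sec:main} we prove Conjecture~\ref{conj:max} and derive a sharp bound on $\Psi_g^-(G)$ for all isolate-free graphs, which contains Conjecture~\ref{conj:min}. In Section~\ref{sec:degree} we show that the factor $\frac12$ is best possible for every fixed minimum degree. Section~\ref{sec:trees} gives the counterexamples to Conjecture~\ref{conj:ind}. We close with equality cases and two open problems.

\section{Preliminaries}
\label{sec:prelim}

All graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and the closed neighborhood of a vertex $v$, and $N(X)=\bigcup_{x\in X}N(x)$ for a set $X$ of vertices. A \emph{leaf} is a vertex of degree $1$, and its neighbor is a \emph{support vertex}. By $\ell(G)$ we denote the largest number of leaves adjacent to one vertex of $G$, with the convention that $\ell(G)=1$ if $G$ has no leaves.

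A vertex $v$ is an \emph{enclave} of a set $S\subseteq V(G)$ if $N[v]\subseteq S$, and $S$ is \emph{enclaveless} if it has no enclave. The \emph{enclaveless game} starts with $S=\emptyset$. A vertex $u\notin S$ is a \emph{legal move} if $S\cup\{u\}$ is enclaveless, and playing $u$ adds it to $S$. The players alternate until no legal move is left. Maximizer (he) wants the final set $S$ to be large, and Minimizer (she) wants it to be small.

\subsection{On the potential function}
\label{sec:method}

Let $S$ be an enclaveless set of $G$, regarded as the set of vertices played so far. Put $U=V(G)\setminus S$ and $N_U(v)=N(v)\cap U$. The \emph{residual graph} $G^S$ is obtained by coloring the vertices of $G$ as follows.
\begin{itemize}
\item A vertex of $U$ is \emph{white} if it is a legal move, and \emph{red} otherwise.
\item A vertex of $S$ is \emph{black} if it has a red neighbor, and \emph{blue} otherwise.
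\end{itemize}
We write $W$, $R$, $K$, and $B$ for the sets of white, red, black, and blue vertices. If $x\in U$, then an enclave of $S\cup\{x\}$ is either $x$ itself or a played neighbor of $x$. This gives part (ii) of the next observation. The other two parts are immediate.

\begin{obs}
\label{obs:colors}
The following hold in every residual graph $G^S$.
\begin{itemize}
\item[{\rm (i)}] Every vertex of $S$ has a neighbor in $U$.
\item[{\rm (ii)}] A vertex $x\in U$ is red if and only if $N_U(x)=\emptyset$ or $N_U(p)=\{x\}$ for some $p\in S$.
\item[{\rm (iii)}] Red and black vertices keep their colors for the rest of the game.
\end{itemize}
\end{obs}

A white vertex is \emph{free} if it has no white neighbor, and $F$ is the set of free vertices. By Observation~\ref{obs:colors}(ii), every free vertex has a red neighbor. For sets $X,Y\subseteq W$ we define the \emph{excess} of $X$ and the \emph{deficiency} of $Y$ by
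$$\ex(X)=|X|-|N(X)\cap B| \qquad\mbox{and}\qquad \df(Y)=\max_{X\subseteq Y}\ex(X).$$
The latter is the deficiency, in the sense of Ore~\cite{Ore}, of the bipartite graph formed by the edges between $Y$ and $B$. Note that $\df(Y)\ge \ex(\emptyset)=0$, and that $\ex(X\cup Y)\ge \ex(X)+\ex(Y)$ for disjoint $X$ and $Y$. Our \emph{potential function} is
$$f(G^S)=|K|-|R|+\df(F),$$
and $\sa(u)=f(G^{S\cup\{u\}})-f(G^S)$ is the \emph{gain} of a legal move $u$. Finally, for a white vertex $v$ let
$$L(v)=\{x\in W : N_U(x)=\{v\}\}.$$
The \emph{threat} $\tau(G^S)$ is the smallest nonnegative integer $\tau$ such that $\df(L(v))\le \tau+1$ for every $v\in W$.
\medskip

Here is the reasoning behind these definitions. When the game ends, $|K|-|R|$ is the number of played vertices minus the number of unplayed ones, so we want it to be nonnegative. A vertex that turns red because of a played neighbor $p$, as in Observation~\ref{obs:colors}(ii), costs nothing, since $p$ turns black in the same move. A loss occurs only when a move $v$ turns a large set $L(v)$ red. Maximizer can forbid this move by playing one vertex of $L(v)$. The vertices of $L(v)$ that stay white are then free, and we would like to count them in his favor. A free vertex can still be turned red because of a blue neighbor, but each blue vertex is responsible for at most one such event. This is why we credit Maximizer with $\df(F)$ rather than with $|F|$.

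From~\cite{BIK} we take the colored residual graph, the separate estimates for an arbitrary move and for a greedy move, and the suggestion to add a structural term to the vertex weights. Unlike the potential functions used there, $f$ is not monotone, and one move can change it by an arbitrarily large amount. We therefore compare the gain of Maximizer with the largest loss that the reply can cause, in the spirit of Erd\H{o}s and Selfridge~\cite{ES}.

\section{Isolate-free graphs}
\label{sec:main}

In this section we prove Conjectures~\ref{conj:max} and~\ref{conj:min}.

\begin{theorem}
\label{thm:main}
If $G$ is an isolate-free graph, then $\Psi_g^+(G)\ge \frac{n(G)}{2}$.
\end{theorem}

\proof Since $G$ is isolate-free, all vertices of $G^\emptyset$ are white and none is free. Hence $f(G^\emptyset)=0$. When the game is over we have $W=\emptyset$, so $R=V(G)\setminus S$ and, by Observation~\ref{obs:colors}(i), $K=S$. The final value of the potential function is thus $2|S|-n(G)$. We give a strategy for Maximizer which makes this value nonnegative.
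\medskip

We first describe the effect of one move. Let $u$ be a legal move in $G^S$. Symbols without a prime refer to $G^S$, and symbols with a prime refer to $G^{S\cup\{u\}}$. In particular, $\tau=\tau(G^S)$ and $\tau'=\tau(G^{S\cup\{u\}})$.

All vertices of $L(u)$ turn red. Let $Z$ be the set of the other vertices that turn red. If $x\in Z$, then $N_U(x)$ is neither empty nor equal to $\{u\}$, and so $N_{U'}(x)\ne\emptyset$. By Observation~\ref{obs:colors}(ii), we can fix a vertex $p(x)\in S\cup\{u\}$ with $N_{U'}(p(x))=\{x\}$. We call it the \emph{witness} of $x$, and we let $P$ be the set of witnesses. Different vertices have different witnesses, so $|P|=|Z|$. If $p(x)\ne u$, then $N_U(p(x))\subseteq\{x,u\}\subseteq W$, and hence $p(x)\in B$. Every witness is black after the move. As the only unplayed neighbor of a witness lies in $Z$, we have the following property.
\begin{itemize}
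\item[$(\star)$] A vertex with a neighbor in $R\cup L(u)\cup W'$ is not a witness.
\end{itemize}
Let $Q=(B\cap K')\setminus P$. Put $\varepsilon=1$ if $u\in K'\setminus P$, and $\varepsilon=0$ otherwise. Then $|K'|=|K|+|P|+|Q|+\varepsilon$ and $|R'|=|R|+|Z|+|L(u)|$, which yields
\begin{equation}
\label{eq:count}
|K'|-|R'|=|K|-|R|+|Q|+\varepsilon-|L(u)|.
\end{equation}

The first claim controls the remaining term of the potential function.

\begin{claim}
\label{cl:def}
Let $X\subseteq W$ contain no neighbor of $u$, and suppose that $X\cap W'\subseteq F'$. Then $\df'(F')\ge \ex(X)-|X\cap\{u\}|$.
\end{claim}
\proof Let $X^*=X\cap W'$. Since $X$ contains no neighbor of $u$, it is disjoint from $L(u)$, and therefore
$$|X^*|=|X|-|X\cap Z|-|X\cap\{u\}|.$$
From $B'\subseteq B\cup\{u\}$ and $u\notin N(X)$ we get $N(X^*)\cap B'\subseteq N(X)\cap B$. If $x\in X\cap Z$, then $p(x)$ is a neighbor of $x$, so $p(x)\ne u$. Thus $p(x)$ belongs to $N(X)\cap B$, but not to $B'$. It follows that
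$$|N(X^*)\cap B'|\le |N(X)\cap B|-|X\cap Z|.$$
Hence $\ex'(X^*)\ge \ex(X)-|X\cap\{u\}|$, and the claim follows because $X^*\subseteq F'$.
\smallqed
\medskip

The next claim applies to every legal move, and in particular to the moves of Minimizer.

\begin{claim}
\label{cl:min}
If $|L(u)|\le 1$, then $\sa(u)\ge |Q|$. Moreover, $\sa(u)\ge-\tau$ holds for every legal move $u$.
\end{claim}
\proof Choose $X\subseteq F$ with $\ex(X)=\df(F)$. A free vertex is not adjacent to the white vertex $u$, and it remains free as long as it is white. Hence Claim~\ref{cl:def} applies to $X$, and together with~(\ref{eq:count}) it gives
$$\sa(u)\ge |Q|+\varepsilon-|L(u)|-|X\cap\{u\}|.$$

Suppose first that $L(u)=\emptyset$. If $u\in X$, then $u$ has a neighbor in $R$, so $u\in K'$ and $\varepsilon=1$ by $(\star)$. Thus $\sa(u)\ge |Q|\ge -\tau$, whether or not $u\in X$.

Suppose now that $L(u)\ne\emptyset$. Then $u$ is not free, so $u\notin X$. The vertex $u$ and all vertices of $N(L(u))\cap B$ turn black, and by $(\star)$ none of them is a witness. Hence $\varepsilon=1$ and $N(L(u))\cap B\subseteq Q$. We obtain
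$$\sa(u)\ge |Q|+1-|L(u)|\ge 1-\ex(L(u))\ge -\tau.$$
For $|L(u)|=1$, the first of these inequalities reads $\sa(u)\ge|Q|$.
\smallqed
\medskip

We now show that Maximizer can always gain at least as much as Minimizer threatens to take back.

\begin{claim}
\label{cl:max}
If $W\ne\emptyset$, then there is a legal move $u$ with $\sa(u)\ge\tau'$.
\end{claim}
\proof We distinguish two cases.

\paragraph{(C1)} There is a white vertex $v$ with $L(v)\ne\emptyset$.\\
Among these vertices choose $v$ such that $\df(L(v))$ is maximum, and let Maximizer play any $u\in L(v)$. Since $N_{U'}(u)=\{v\}$, the vertex $v$ turns red. We prove that
\begin{equation}
\label{eq:greedy}
\sa(u)\ \ge\ \tau+|Q|\ \ge\ \tau'.
\end{equation}

We have $L(u)\subseteq\{v\}$, so for $\tau=0$ the first inequality follows from Claim~\ref{cl:min}. Let $\tau\ge1$. By the choice of $v$, there is a set $Y\subseteq L(v)$ with $\ex(Y)=\tau+1\ge2$. Then $v$ has at least two neighbors in $U$, and hence $L(u)=\emptyset$. Choose $X_0\subseteq F$ with $\ex(X_0)=\df(F)$, and put $X=X_0\cup Y$. The vertices of $Y$ have the white neighbor $v$, so $X_0$ and $Y$ are disjoint and
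$$\ex(X)\ge\df(F)+\tau+1.$$
The only unplayed neighbor of $u$ is $v$, which lies neither in $F$ nor in $L(v)$. Thus $X$ contains no neighbor of $u$. Further, since $v$ turns red, every vertex of $X$ that stays white is free after the move. Claim~\ref{cl:def} now gives $\df'(F')\ge\df(F)+\tau$, and with~(\ref{eq:count}) we conclude that $\sa(u)\ge\tau+|Q|$.

For the second inequality in~(\ref{eq:greedy}), let $w\in W'$ and $A\subseteq L'(w)$. The vertices of $A$ are white after the move, so they differ from $v$ and are not adjacent to $u$. Consequently $A\subseteq L(w)$. A vertex of $N(A)\cap B$ that does not stay blue turns black, and by $(\star)$ it belongs to $Q$. Therefore
$$\ex'(A)\le\ex(A)+|Q|\le\tau+1+|Q|.$$
As $w$ and $A$ were arbitrary, $\tau'\le\tau+|Q|$.

\paragraph{(C2)} $L(v)=\emptyset$ for every white vertex $v$.\\
By Claim~\ref{cl:min}, every legal move has nonnegative gain. It thus suffices to find a move with $\tau'=0$. Consider any legal move $u$, and let $w\in W'$ and $x\in L'(w)$. Since $x\notin L(w)$, we must have $N_U(x)=\{u,w\}$.

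Hence, if no white vertex of $G^S$ has exactly two neighbors in $U$, then after any move all the sets $L'(w)$ are empty and $\tau'=0$.

Otherwise Maximizer plays a white vertex $u$ with $|N_U(u)|=2$. By the above, $L'(w)\subseteq N_U(u)$ for every $w\in W'$. Let $A\subseteq L'(w)$. If $|A|\le1$, then $\ex'(A)\le1$. If $|A|=2$, then $A=N_U(u)$. In this case both unplayed neighbors of $u$ stay white, so $u\in N(A)\cap B'$ and again $\ex'(A)\le1$. This proves $\tau'=0$.
\smallqed
\medskip

Let Maximizer always play as in Claim~\ref{cl:max}. His move increases the potential function by at least $\tau'\ge0$. If the game continues, then by Claim~\ref{cl:min} the reply of Minimizer decreases it by at most $\tau'$. Consequently, if it is Maximizer's turn in a residual graph $G^{S_0}$, he can ensure that the final set $S$ satisfies
\begin{equation}
\label{eq:final}
2|S|-n(G)\ge f(G^{S_0}).
\end{equation}
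The theorem is the case $S_0=\emptyset$.
\qed

Suppose now that Minimizer starts the game. In $G^\emptyset$ there are no blue vertices, and $L(v)$ is the set of leaves adjacent to $v$. Hence $\tau(G^\emptyset)=\ell(G)-1$. By Claim~\ref{cl:min}, her first move $u$ results in $f(G^{\{u\}})\ge 1-\ell(G)$. We then apply~(\ref{eq:final}) with $S_0=\{u\}$, noting that it holds with equality if the game is already over. This gives the following result, which includes Conjecture~\ref{conj:min}.

\begin{corollary}
\label{cor:min}
If $G$ is an isolate-free graph, then
$$\Psi_g^-(G)\ge\frac{n(G)-\ell(G)+1}{2}.$$
In particular, $\Psi_g^-(G)\ge\frac{n(G)}{2}$ if no two leaves of $G$ have a common neighbor, and hence whenever $\delta(G)\ge2$.
\end{corollary}

\section{Graphs of large minimum degree}
\label{sec:degree}

Graphs of large minimum degree have small dominating sets, and thus enclaveless sets that contain almost all vertices. One might expect Maximizer to profit from this. The next theorem shows that in general he cannot.

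\begin{theorem}
\label{thm:degree}
For all integers $t\ge k\ge2$, there is a connected bipartite graph $G$ with $\delta(G)=k$ such that
$$\max\{\Psi_g^+(G),\Psi_g^-(G)\}\le\left(\frac12+\frac{2k+2}{t}\right)n(G).$$
\end{theorem}

\proof Consider the complete $t$-ary rooted tree with levels $V_0,\dots,V_k$, where $|V_i|=t^i$. Ancestors and descendants are taken in this tree and are always proper. The graph $G$ has vertex set $V_0\cup\dots\cup V_k$, and its edges join each vertex of $V_k$ to its $k$ ancestors. It is connected and bipartite, and $\delta(G)=k$. We write $V_{<i}=\bigcup_{j<i}V_j$ and note that $|V_{<i}|\le2t^{i-1}$.

In each of her turns, Minimizer takes the smallest $i$ for which $V_i$ contains a white vertex. If the preceding move of Maximizer has a white ancestor in $V_i$, she plays this ancestor. Otherwise she plays any white vertex of $V_i$.

Let $r_i$ be the number of vertices of $V_i$ that are never played, and let $v$ be such a vertex with $i\le k-1$. It is white at the beginning and red at the end. By Observation~\ref{obs:colors}(ii), when $v$ turns red, either all its descendants in $V_k$ have been played, or one of them has been played together with all its ancestors other than $v$. So $v$ stays white at least until one of its descendants is played, and for $i\le k-2$ at least until two are played. While $v$ is white, Minimizer plays only in $V_0\cup\dots\cup V_i$. Hence the first move on a descendant of $v$ is made by Maximizer. We denote this move by $m(v)$. Different vertices of the same level give different moves.

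If $i\le k-2$, then $v$ is still white after $m(v)$. Minimizer does not reply with $v$, so her reply lies in $V_{<i}$. This implies $r_i\le2t^{i-1}$.

Now consider the moves $m(v)$ with $v\in V_{k-1}$. After each of them, except possibly the last, $V_{k-1}$ still contains a white vertex, and so Minimizer replies in $V_{<k}$. Therefore $r_{k-1}-1\le 2t^{k-2}+(t^{k-1}-r_{k-1})$, which gives $r_{k-1}\le\frac12t^{k-1}+2t^{k-2}$.

At the end of the game, every played vertex of $V_k$ has an unplayed ancestor. The number of moves is thus at most
$$|V_{<k}|+\sum_{i=0}^{k-1}r_i\,t^{k-i}\le 2t^{k-1}+2(k-1)t^{k-1}+\frac{t^k}{2}+2t^{k-1}=\left(\frac12+\frac{2k+2}{t}\right)t^k.$$
The argument does not depend on who starts, and $t^k\le n(G)$.
\qed

\section{Trees in the competition-independence game}
\label{sec:trees}

In the \emph{competition-independence game}, a vertex is a legal move if it is not dominated by the vertices played earlier, that is, if it is neither equal nor adjacent to any of them. Diminisher wants to minimize the number of moves, and Sweller wants to maximize it. As before, the legal moves are called \emph{white}. The other colors are not needed in this section. The following theorem disproves Conjecture~\ref{conj:ind}. We have not optimized the constants.

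\begin{theorem}
\label{thm:trees}
There are infinitely many trees $T$ with $I_d(T)\ge\left(\frac34+10^{-6}\right)n(T)$.
\end{theorem}

\proof Let $q=10^6$ and $b=100q$. A \emph{limb} consists of a path $xyz$ and $q$ further neighbors $z_1,\dots,z_q$ of $z$, together with $4b$ leaves attached to $x$, $b$ leaves attached to $y$, and $q$ leaves attached to each $z_j$. We call $z$ the \emph{fork} of the limb. A \emph{unit} consists of $400$ limbs and a \emph{hub}, which is adjacent to the vertex $x$ of each of them. For $h\ge2500$, let $T$ be obtained from a sequence of $h$ units by joining every two consecutive hubs by a path with two new inner vertices. The tree $T$ has $M=400h\ge q$ limbs, each with $\lambda=q^2+5b$ leaves, and at most $(q+4)M$ vertices that are not leaves.

The weight of a played vertex is the number of leaves adjacent to it. The white vertices of a limb with hub $c$ get the weights in the table below, and every other vertex has weight $0$.

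\begin{center}
\begin{tabular}{c|l|c}
White vertex & Condition & Weight\\
\hline
$z$ & & $q^2/4$\\
$z_j$ & $z$ is not white & $q/2$\\
$x$ & $c$ is white & $b$\\
$x$ & $c$ is not white & $2b$\\
$y$ & $x$, $c$, and $z$ are white & $3b/16$\\
$y$ & $x$ and $c$ are white, $z$ is not & $3b/8$\\
$y$ & $x$ and $z$ are white, $c$ is not & $b/8$\\
$y$ & $x$ is white, $c$ and $z$ are not & $b/4$\\
$y$ & $x$ is not white & $b/2$
\end{tabular}
\end{center}

The potential function $g$ is the sum of all weights. At the beginning,
$$g=M\left(\frac{q^2}{4}+b+\frac{3b}{16}\right)=M\left(\frac{\lambda}{4}-\frac{b}{16}\right).$$
At the end, a leaf is unplayed exactly when its neighbor is played, so $g$ is the number of unplayed leaves.

A \emph{round} is a move of Sweller together with the reply of Diminisher, if there is one. A round belongs to Phase~1 if it starts with a white fork. It belongs to Phase~2 if it starts with a white hub but no white fork, and to Phase~3 otherwise.

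\begin{claim}
\label{cl:ph1}
Sweller can ensure that a round of Phase~$1$ increases $g$ by at most $q$.
\end{claim}
\proof Among the limbs with a white fork, Sweller chooses one in which the weight $\mu$ of $y$ is maximum, and plays its fork. This decreases $g$ by $q^2/4+\mu$ and changes no weight in another limb. We check that the reply increases $g$ by at most $q^2/4+\mu+q$.

Suppose that Diminisher plays a vertex $z_j$ in a limb with a white fork. The total weight of $z,z_1,\dots,z_q$ changes from $q^2/4$ to at most $(q^2+q)/2$. The weight of $y$, which is at most $\mu$, at most doubles.

Suppose that Diminisher plays $y$ in a limb with a white fork. The total weight of $z,z_1,\dots,z_q$ increases by at most $q^2/4$. If $x$ was white, then $x$ loses at least $b$ and $y$ gains at most $b$. Otherwise $y$ had weight $b/2\le\mu$ and gains $b/2$.

Any other move changes weights in at most one unit. The vertices $x$ and $y$ of this unit gain at most $400\cdot5b$ in total, and the remaining vertices gain at most $q$ in total. Since $2000b+q\le q^2/4$, the claim follows.
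\smallqed
\medskip

The same three cases show that the opening move of Diminisher increases $g$ by at most $q^2/4+b+q\le q^2\le Mq$.

\begin{claim}
\label{cl:ph2}
Sweller can ensure that a round of Phase~$2$ increases $g$ by at most $2b$.
\end{claim}
\proof For a white hub $c$, let $d(c)$ be the sum over the limbs at $c$ with $x$ white, where a limb contributes $7b/8$ if $y$ is white and $b$ otherwise. By the table, playing $c$ decreases $g$ by $d(c)$, while dominating $c$ from outside its unit increases $g$ by $d(c)$. Sweller plays a white hub $c$ with $d(c)$ maximum. The other units are not affected.

A reply adjacent to a white hub $c^*$ increases $g$ by $d(c^*)\le d(c)$, plus at most $2b$ if the played vertex is the vertex $x$ of a limb. Any other reply on a support vertex increases $g$ by at most $2b$. The remaining replies do not increase $g$. In particular, if a leaf adjacent to a white vertex $x$ is played, then $x$ loses at least $b$ and $y$ gains at most $b/4$.
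\smallqed

\begin{claim}
\label{cl:ph3}
Sweller can ensure that no round of Phase~$3$ increases $g$.
\end{claim}
\proof If no support vertex is white, then $g$ does not change any more. If $v$ is a white support vertex, then its leaves are white too. Let $d(v)$ be the decrease in $g$ when one of them is played. Then $d(x)=7b/4$ if $y$ is white, and $d(x)=2b$ otherwise. Similarly, $d(y)=b/4$ if $x$ is white, and $d(y)=b/2$ otherwise. Finally, $d(z_j)=q/2$. In each case, playing $v$ itself increases $g$ by at most $d(v)$, and no move outside the support vertices increases $g$.

Sweller plays a leaf adjacent to a white support vertex $v$ with $d(v)$ maximum. Then $v$ is not the vertex $y$ of a limb in which $x$ is white. Hence the only value of $d$ that can grow is $d(y)$ in the case $v=x$, and it grows to $b/2<d(v)$. The reply therefore increases $g$ by at most $d(v)$.
\smallqed
\medskip

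Phase~1 has at most $M$ rounds. Phase~2 has at most $h$ rounds, and $2bh=Mq/2$. Adding the vertices that are not leaves to the final value of $g$, we see that the number of unplayed vertices is at most
$$M\left(\frac{\lambda}{4}-\frac{25q}{4}\right)+Mq+Mq+\frac{Mq}{2}+(q+4)M\le\frac{M\lambda}{4}-2Mq.$$
As $M\lambda\le n(T)\le2Mq^2$, this is at most $\left(\frac14-\frac1q\right)n(T)$, and the theorem follows.
\qed

The conjecture becomes true if the constant is increased.

\begin{proposition}
\label{prop:78}
If $T$ is a tree, then $I_d(T)\le\frac{7n(T)+1}{8}$.
\end{proposition}

\proof Root $T$, and let $a(X)$ be the total number of children of the vertices in a set $X$. One of the two partite sets, say $Y$, satisfies $a(Y)\ge(n(T)-1)/2$. A vertex $y\in Y$ gets weight $4a(y)$ if it is played, $2a(y)$ if it is white and has no white parent, $a(y)$ if it is white and has a white parent, and $0$ otherwise. A move in $Y$ decreases no weight. As long as $Y$ contains white vertices, Diminisher plays one that increases the total weight most. After that, the weights do not change.

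Suppose that Sweller replies with $v\notin Y$, and let $C$ be the set of white children of $v$. If $v$ has a white parent $p$, the total weight drops by at most $2a(p)+a(C)$, and Diminisher could have gained at least this much by playing $p$. Otherwise it drops by $a(C)$, and for $C\ne\emptyset$ Diminisher could have gained at least this much by playing in $C$. The final total weight is therefore at least $a(Y)$. So the played vertices of $Y$ have at least $a(Y)/4\ge(n(T)-1)/8$ children, and none of these is played.
\qed

\section{Concluding remarks}

The bounds of Section~\ref{sec:main} are attained. Take a connected graph on $m\ge2$ vertices, attach one leaf to every vertex, and attach $\ell-1$ further leaves to one of the original vertices, say $v$. The resulting graph $G$ has $n(G)=2m+\ell-1$ and $\ell(G)=\ell$. At most one end of a pendant edge can be played in the enclaveless game. If Minimizer starts with $v$, the game thus has at most $m$ moves, so equality holds in Corollary~\ref{cor:min} for every value of $\ell$. Moreover, at least $m$ vertices always remain unplayed, so for $\ell\in\{1,2\}$ we get $\Psi_g^+(G)=\lceil n(G)/2\rceil$. For $\ell=1$ these graphs are the coronas already considered in~\cite{HR}.

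The strategy of Maximizer can be carried out in polynomial time. It needs only the colors and the numbers $\df(L(v))$. By Ore's deficiency formula~\cite{Ore}, $\df(Y)$ equals $|Y|$ minus the size of a maximum matching between $Y$ and $B$.

The graphs of Theorem~\ref{thm:degree} show that the factor $\frac12$ cannot be improved, but they leave room for a term of lower order.

\begin{problem}
For fixed $k\ge2$, determine the order of magnitude of the minimum of $\Psi_g^+(G)-\frac n2$ over all connected graphs $G$ of order $n$ with $\delta(G)\ge k$.
\end{problem}

For the competition-independence game, the correct constant is now unknown.

\begin{problem}
Determine the smallest $c$ such that $I_d(T)\le(c+o(1))\,n(T)$ holds for all trees $T$.
\end{problem}

By Theorem~\ref{thm:trees} and Proposition~\ref{prop:78}, we have $\frac34<c\le\frac78$.

\end{document}
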